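\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Vol{{\mathrm{Vol}}}

\title[Two theorems of Hind and Tomassini]{On two theorems of Hind and Tomassini in $L_2$-cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hind and Tomassini constructed complete $d$-bounded almost K\"ahler manifolds with infinite dimensional first $L_2$-cohomology. They also proved that the second reduced $L_2$-cohomology of a complete almost Hermitian $4$-manifold splits into the closures of its invariant and anti-invariant parts. We give short proofs of both theorems, each based on one explicit closed form. The first proof shows that the non vanishing of the classes is caused by $d$-boundedness itself. The second identifies the invariant classes with the harmonic parts of arbitrary invariant $L_2$-forms.
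\end{abstract}

\maketitle

\section{Introduction}
A basic problem in almost complex geometry is to decide which parts of K\"ahler Hodge theory survive without integrability. For closed manifolds, Li and Zhang \cite{LZ} introduced the $J$-invariant and $J$-anti-invariant subgroups of $H^2$, and Dr\u{a}ghici, Li and Zhang \cite{DLZ} proved that they are complementary in dimension four. For open manifolds the model result is due to Gromov \cite{G}: if the K\"ahler form of a complete K\"ahler manifold has a bounded primitive, then the reduced $L_2$-cohomology is concentrated in the middle degree.

Hind and Tomassini \cite{HT} obtained two theorems in this direction. The first \cite[Theorem 3.4]{HT} shows that Gromov's theorem fails in degree one for certain almost K\"ahler manifolds with a contact end. The second \cite[Theorem 4.8]{HT} extends the splitting of \cite{DLZ} to complete almost Hermitian $4$-manifolds. Later work recovers vanishing under extra assumptions, for instance for forms of pure bidegree \cite{H}. We know of no other proofs of the two theorems. Here we give simpler proofs of both, in full generality and without using any result of \cite{HT}.

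The main point of the first theorem is that a non zero $1$-form $\gamma$ on the contact manifold $M^{2n-1}$, pulled back to the end, is not a limit of differentials of $L_2$-functions. In \cite{HT} this is proved by following an approximating sequence along the end, with a local lower bound for its terms and a differential inequality for their integrals over the slices. We replace that analysis by one application of Stokes' theorem. Let $\sigma$ be a $(2n-2)$-form on $M$, and let $\chi$ be a cut-off function equal to $1$ near infinity. Then $d(\chi\sigma)$ is a closed form, and its pairing with $\gamma$ is $-\int_M\gamma\wedge\sigma$. It is square integrable because the Liouville form is bounded. Pairing with closed forms of complementary degree is a standard way to detect $L_p$-cohomology; see Gol'dshtein and Troyanov \cite[Proposition 8.4]{GT}, and Pansu \cite{P} for test forms coming from infinity. Our observation is that $d$-boundedness supplies all the test forms needed, whatever the almost complex structure. The adapted structures, which make $\gamma$ square integrable, are those of \cite{HT}.

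For the second theorem, let $\varphi$ be any invariant $L_2$-form and let $\mu$ be its coexact part. Then $\varphi-\mu+*\mu$ is closed, is still invariant, and has the same harmonic part as $\varphi$. The theorem follows by taking an orthogonal complement. The correction is a variant of the one made for self-dual forms in \cite[Lemma 2.4]{DLZ} and \cite[Lemma 4.3]{HT}. The gain comes from noticing that $\varphi$ need not be self-dual. This removes the reduction to self-dual classes, the bump functions, and the separate proofs that the sum is direct, dense and closed.

Section 2 fixes notation and recalls two classical facts. The first theorem is proved in Section 3, where we also show that it applies to every exact filling and give an example in closed form on $T^*T^n$. The second is proved in Section 4, which ends with an example showing that the invariant part need not be closed.

\section{Preliminaries}
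Let $N$ be an oriented Riemannian manifold, possibly with boundary. We write $L_2\Omega^k(N)$ for the Hilbert space of square integrable $k$-forms, and $\Omega^k_c(N)$ for the smooth forms with compact support. Supports may meet the boundary. Set
$$
B^k(N)=\overline{\{d\beta\ \vert\ \beta \text{ smooth},\ \beta\in L_2\Omega^{k-1}(N),\ d\beta\in L_2\Omega^k(N)\}}\subset L_2\Omega^k(N).
$$
The {\em reduced $L_2$-cohomology} $L_2H^k(N;\R)$ is the space of smooth closed $L_2$-forms of degree $k$, modulo those which lie in $B^k(N)$. Restriction to a subdomain $E$ maps $B^k(N)$ into $B^k(E)$. A form is {\em $d$-bounded} if it has a primitive of bounded pointwise norm.

Recall that a manifold without boundary is complete if and only if it carries a smooth proper function $\tau\geq0$ with $|d\tau|$ bounded. When there is a boundary, we take this as the definition of completeness. The first fact we need is Gaffney's cut-off argument \cite{Ga}.

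\begin{lemma}\label{cutoff}
If $N$ is complete, then $B^k(N)=\overline{d\Omega^{k-1}_c(N)}$.
\end{lemma}
\begin{proof}
Choose $\psi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\psi_j=\psi(\tau/j)$. Then $\psi_j$ has compact support and $|d\psi_j|\leq C/j$. If $\beta$ and $d\beta$ are in $L_2$, it follows that $d(\psi_j\beta)=\psi_j\,d\beta+d\psi_j\wedge\beta\to d\beta$ in $L_2$.
\end{proof}

The second fact is used only in Section 4. Let $N$ be complete and without boundary, and let $\mathcal H^k_2$ be the space of smooth $L_2$-forms of degree $k$ which are closed and coclosed. The Kodaira decomposition \cite[\S32]{dR} is the orthogonal sum of closed subspaces
\begin{equation}\label{kodaira}
L_2\Omega^k(N)=\mathcal H^k_2\oplus\overline{d\Omega_c^{k-1}(N)}\oplus\overline{\delta\Omega_c^{k+1}(N)},
\qquad \varphi=\varphi_H+\beta+\mu .
\end{equation}
By the definition of weak derivatives, a form is closed exactly when it is orthogonal to the third summand, and coclosed exactly when it is orthogonal to the second. Hence $(d+\delta)\mu=d\varphi$, and by elliptic regularity a smooth form has smooth components. Together with Lemma \ref{cutoff}, this shows that $[\varphi]\mapsto\varphi_H$ identifies $L_2H^k(N;\R)$ isometrically with $\mathcal H^k_2$.

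\section{$L_2$-cohomology of contact ends}
Let $M$ be a closed manifold of dimension $2n-1\geq3$ with a contact form $\alpha$. Denote by $R$ the Reeb field, and put $\xi=\ker\alpha$ and $\Vol_M=\alpha\wedge(d\alpha)^{n-1}$. On $M\times(0,+\infty)$, with second coordinate $\rho$, consider
$$
\lambda=\rho\alpha,\qquad \omega=d\lambda=d\rho\wedge\alpha+\rho\,d\alpha .
$$
Forms on $M$ are identified with their pull-backs. We have
\begin{equation}\label{volume}
\omega^n=n\rho^{n-1}d\rho\wedge\Vol_M,\qquad \lambda\wedge\omega^{n-1}=\rho^n\,\Vol_M .
\end{equation}
An $\omega$-compatible almost complex structure $J$ defines the almost K\"ahler metric $g=\omega(\cdot,J\cdot)$. Its volume form is $\omega^n/n!$, and $|\omega|$ is constant.

An {\em exact filling} of $(M,\alpha)$ is a compact symplectic manifold $(W,d\lambda)$ with boundary $M$, such that $\lambda$ restricts to $\alpha$ and the Liouville field points outwards. The Liouville flow gives a collar on which $\lambda=\rho\alpha$ with $\rho\leq1$. Thus $\lambda$ and $\omega$ are defined on the {\em completion}
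$$
Y=W\cup_M\big(M\times[1,+\infty)\big).
$$
Put $X=M\times(\log3,+\infty)$. When a filling is given, $X$ is the complement of a compact subset of $Y$. Almost complex structures on $X$ are understood to be smooth up to $\rho=\log3$.

\begin{definition}\label{adapted}
Let $K\subset M$ be compact, and let $\eta$ be a $1$-form on $M$ with $\eta\neq0$ and $\eta(R)=0$ at each point of $K$. Put $\varepsilon=\rho e^{(1-n)\rho}$. A compatible $J$ on $X$ is {\em adapted to $\eta|_K$} if
$$
JR=-\rho^2\partial_\rho,\qquad J\xi=\xi,
$$
and there is a continuous section $V$ of $\xi|_K$, independent of $\rho$, such that $d\alpha(\cdot,JV)=\eta/\varepsilon$ over $K$.
\end{definition}

\begin{rem}
This includes all the structures of \cite[Theorem 3.4]{HT}. The coordinate used there is $t=e^\rho\in(3,+\infty)$, in which $\varepsilon=\rho t^{1-n}$ and $JR=-t\log^2t\;\partial_t$. There $\xi|_K$ is assumed to have a symplectic frame $\{V_i\}$. With $a_i=\eta(V_i)$ and $V=\sum a_iV_i$, one then requires $\varepsilon JV=\sum(a_{2i-1}V_{2i}-a_{2i}V_{2i-1})$, which says precisely that $d\alpha(\cdot,\varepsilon JV)=\eta$.
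\end{rem}

\begin{theorem}[Hind--Tomassini]\label{first}
Structures adapted to $\eta|_K$ exist, and if $(M,\alpha)$ has an exact filling, each of them extends to a compatible structure on $Y$. For every adapted structure, and every such extension, the following hold.
\begin{itemize}
\item[i)] The form $\lambda$ is bounded, so $\omega$ is $d$-bounded.
\item[ii)] The metric on $Y$ is complete.
\item[iii)] Let $\gamma=h\eta$ be a non zero smooth $1$-form on $M$ supported in $K$. Then $\gamma\in L_2\Omega^1(X)$ and $\gamma\notin B^1(X)$. If $\gamma$ is exact, it extends to an exact form on $Y$ which lies in $L_2\Omega^1(Y)$ but not in $B^1(Y)$.
\end{itemize}
\end{theorem}

The proof rests on the next statement, in which $J$ need not be adapted.

\begin{prop}\label{key}
Let $a>0$, and let $J$ be a compatible structure on $E=M\times[a,+\infty)$ for which $E$ is complete and $\lambda$ is bounded. If the pull-back of a $1$-form $\gamma$ on $M$ lies in $B^1(E)$, then $\gamma=0$.
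\end{prop}
\begin{proof}
Let $\sigma$ be any $(2n-2)$-form on $M$. Choose $\chi=\chi(\rho)$ equal to $0$ near $a$ and to $1$ for large $\rho$, and set $\Theta=d(\chi\sigma)$. As $d\sigma$ has top degree on $M$, it equals $b\,\Vol_M$ for some $b\in C^\infty(M)$. By \eqref{volume}, for large $\rho$,
$$
\Theta=b\,\rho^{-n}\,\lambda\wedge\omega^{n-1},\qquad\text{hence}\qquad|\Theta|\leq C\rho^{-n}.
$$
Since $\int_a^{+\infty}\rho^{-2n}\rho^{n-1}d\rho<+\infty$, the form $\Theta$ is in $L_2$.

Therefore $\beta\mapsto\int_E\beta\wedge\Theta$ is continuous on $L_2\Omega^1(E)$. It vanishes on $d\Omega^0_c(E)$ by Stokes' theorem, because $\Theta$ is closed and is zero near $\partial E$. By Lemma \ref{cutoff} it vanishes on $B^1(E)$. Since $\gamma\wedge d\sigma=0$ for degree reasons, we get
$$
0=\int_E\gamma\wedge\Theta=\int_E\gamma\wedge\chi'd\rho\wedge\sigma=-\int_M\gamma\wedge\sigma .
$$
This holds for every $\sigma$, so $\gamma=0$.
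\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Fix a $d\alpha$-compatible complex structure $J_0$ on $\xi$, and define a section $V$ of $\xi$ by $d\alpha(\cdot,J_0V)=\eta$ on $\xi$. Then $V\neq0$ on $K$. Choose $\kappa\in C^\infty(M)$ supported in $\{V\neq0\}$ and equal to $1$ on $K$. Where $V\neq0$, set
$$
JV=\varepsilon^{-\kappa}J_0V,\qquad J(J_0V)=-\varepsilon^{\kappa}V,
$$
and keep $J=J_0$ on the $d\alpha$-orthogonal complement of this plane in $\xi$. Where $V=0$, keep $J=J_0$ on $\xi$. Together with $JR=-\rho^2\partial_\rho$, this defines an adapted structure. Any compatible structure extends from $\overline X$ to $Y$, since the compatible structures on a symplectic vector space form a contractible space.

\smallskip\noindent
i) and ii). Let $J$ be adapted and put $Z=\rho\partial_\rho$, so that $JZ=R/\rho$. Then
$$
g(Z,\cdot)=\omega(Z,J\cdot)=\lambda\circ J,\qquad g(\cdot,Z)=\omega(\cdot,R/\rho)=d\log\rho .
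$$
Evaluating on $Z$ gives $|Z|=1$. Hence $|\lambda|=|d\log\rho|=1$ on $X$. Both claims follow, because $Y\setminus X$ is compact and $\log\rho$ is proper on $\overline X$.

\smallskip\noindent
iii) Over $K$ we have $g(\cdot,V)=\rho\,d\alpha(\cdot,JV)=e^{(n-1)\rho}\eta$. Thus $\eta$ is dual to $e^{(1-n)\rho}V$, and
$$
|\gamma|^2=h^2\eta(V)\,e^{(1-n)\rho}\leq Ce^{(1-n)\rho}.
$$
By \eqref{volume} the volume grows polynomially in $\rho$, so $\gamma\in L_2\Omega^1(X)$. Proposition \ref{key}, applied to $M\times[2,+\infty)\subset X$, gives $\gamma\notin B^1(X)$. If $\gamma=du$, extend it to $Y$ as $d(\chi_0u)$, where $\chi_0=\chi_0(\rho)$ is $0$ near $W$ and $1$ on $X$. This form is in $L_2$ since $Y\setminus X$ is compact. It is not in $B^1(Y)$, since its restriction is not in $B^1(X)$.
\end{proof}

In \cite[Remark 3.5]{HT}, exact forms $\gamma$ are obtained by assuming that some closed Reeb orbit has a standard neighborhood. Darboux's theorem makes such an assumption unnecessary.

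\begin{cor}\label{infinite}
The completion $Y$ of any exact filling of $(M,\alpha)$ has a compatible almost complex structure for which the metric is complete, $\omega$ is $d$-bounded, and $L_2H^1(Y;\R)$ is infinite dimensional.
\end{cor}
\begin{proof}
We may replace $\alpha$ by $k\alpha$ for any smooth function $k>1$. Indeed, $W\cup\{1\leq\rho\leq k\}$ is an exact filling of $(M,k\alpha)$ with the same completion.

Take a Darboux chart in which $\alpha=dz+\sum_{i=1}^{n-1}(x_idy_i-y_idx_i)$, and let $(r,\theta)$ be polar coordinates in the $(x_1,y_1)$-plane. For small $c>0$ put
$$
q=(r-c)^2+z^2+\sum_{i\geq2}(x_i^2+y_i^2),\qquad K=\{c^2/8\leq q\leq c^2/4\}.
$$
On $K$ we have $0<r<1$, so we can choose $k=r^{-2}$ near $K$. There $\partial_\theta$ preserves $k\alpha$ and $k\alpha(\partial_\theta)=1$, so $\partial_\theta$ is the Reeb field of $k\alpha$. Hence a form $\eta$ which equals $dq$ near $K$ is as in Definition \ref{adapted}. Choose $J$ adapted to $\eta|_K$.

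For $\psi\in C_c^\infty((c^2/8,c^2/4))$, extend $\psi(q)$ by zero to $M$. Its differential is $\psi'(q)\eta$, which is supported in $K$ and is non zero unless $\psi=0$. By iii), the linear map $\psi\mapsto[d(\chi_0\psi(q))]\in L_2H^1(Y;\R)$ is injective.
\end{proof}

If one only wants a counterexample to the almost K\"ahler version of Gromov's theorem, Proposition \ref{key} gives one directly.

\begin{ex}
Let $Y=T^*T^n=T^n\times\R^n$, $n\geq2$, with coordinates $(x,p)$ and $\lambda=\sum p_idx_i$. Here $M=T^n\times S^{n-1}$ and $\rho=|p|$. Consider the toric almost K\"ahler metric (see \cite{L} for this ansatz)
$$
g=\sum_{i,j}\big(H_{ij}\,dx_idx_j+(H^{-1})_{ij}\,dp_idp_j\big),\qquad H_{ij}=e^{-|p|^2}\delta_{ij}+p_ip_j .
$$
Since $g\geq\lambda\otimes\lambda$, we have $|\lambda|\leq1$. For a function $u=u(p)$ with Euclidean gradient $\nabla u$,
$$
|du|^2=e^{-|p|^2}|\nabla u|^2+(p\cdot\nabla u)^2 .
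$$
Taking $u=\log(1+|p|^2)$ shows that $g$ is complete. If $u$ is smooth, and homogeneous of degree $0$ for $|p|\geq1$, the same formula gives $du\in L_2$. By Proposition \ref{key}, $[du]\neq0$ unless $u$ is constant on $S^{n-1}$. So $L_2H^1(Y;\R)$ is infinite dimensional.
\end{ex}

\section{$L_2$-decomposition in dimension four}
From now on $(X,J,g)$ is a complete almost Hermitian $4$-manifold without boundary, oriented by $J$. The isometric involution $\varphi\mapsto\varphi(J\cdot,J\cdot)$ gives an orthogonal splitting $\Lambda^2=\Lambda^+_J\oplus\Lambda_J^-$ into {\em invariant} and {\em anti-invariant} forms. We write $\varphi^+$ for the invariant part of $\varphi$. Let $L_2H^\pm(X)\subset L_2H^2(X;\R)$ consist of the classes of smooth closed $L_2$-sections of $\Lambda_J^\pm$. As in Section 2, we view these as subspaces of $\mathcal H^2_2$.

Let $\Lambda^\pm_g$ be the bundles of self-dual and anti-self-dual forms. In an orthonormal coframe with fundamental form $e^1\wedge e^2+e^3\wedge e^4$, the bundle $\Lambda_J^-$ is spanned by the self-dual forms $e^1\wedge e^3-e^2\wedge e^4$ and $e^1\wedge e^4+e^2\wedge e^3$. This gives the first of the inclusions
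\begin{equation}\label{inclusions}
\Lambda^-_J\subset\Lambda^+_g,\qquad \Lambda^-_g\subset\Lambda^+_J,
\end{equation}
and the second follows by taking orthogonal complements. A closed self-dual form is coclosed. Hence $L_2H^-(X)$ is exactly the space of anti-invariant forms in $\mathcal H_2^2$. The space $L_2H^+(X)$ has an equally simple description.

\begin{lemma}\label{plus}
$L_2H^+(X)=\{\varphi_H\ \vert\ \varphi\text{ is a smooth invariant $L_2$-form}\}$.
\end{lemma}
\begin{proof}
The inclusion $\subset$ is clear. Conversely, let $\varphi$ be smooth, invariant and in $L_2$, and write $\varphi=\varphi_H+\beta+\mu$ as in \eqref{kodaira}. Consider the smooth $L_2$-form
$$
\varphi-(\mu-*\mu)=\varphi_H+(\beta+*\mu).
$$
The left side is invariant by \eqref{inclusions}, since $\mu-*\mu$ is anti-self-dual. The isometry $*$ maps $\delta\Omega^3_c(X)$ onto $d\Omega^1_c(X)$, so $\beta+*\mu\in\overline{d\Omega_c^1(X)}$. Hence the right side is closed and has harmonic part $\varphi_H$.
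\end{proof}

\begin{theorem}[Hind--Tomassini]\label{second}
On a complete almost Hermitian $4$-manifold there is an orthogonal decomposition
$$
L_2H^2(X;\R)=\overline{L_2H^+(X)}\oplus\overline{L_2H^-(X)}.
$$
Moreover, $L_2H^-(X)$ is closed.
\end{theorem}
\begin{proof}
Let $h\in\mathcal H^2_2$. Since $\langle h,\varphi_H\rangle=\langle h,\varphi\rangle$, Lemma \ref{plus} shows that $h$ is orthogonal to $L_2H^+(X)$ if and only if it is orthogonal to every smooth invariant $L_2$-form $\varphi$. This happens if and only if $h^+=0$, as one sees by taking $\varphi=h^+$. Thus $L_2H^-(X)$ is the orthogonal complement of $L_2H^+(X)$ in the Hilbert space $\mathcal H_2^2$.
\end{proof}

The closure on the first summand cannot be removed.

\begin{ex}
Let $X$ be the unit ball of $\C^2=\R^4$ with the Poincar\'e metric of constant curvature. On $2$-forms, $*$ and the $L_2$-norm are conformally invariant, so we may compute with the flat metric. Let $\omega_1$ be the flat K\"ahler form and let $\omega_2+i\omega_3=dz_1\wedge dz_2$. A smooth map $\nu:X\to S^2$ defines an orthogonal almost complex structure $J$, whose fundamental form in the flat metric is $\sum\nu_i\omega_i$. Choose $\nu=(1,0,0)$ for $|z|\geq\frac12$, and let $\nu$ take each of the values $(0,1,0)$ and $(0,0,1)$ on some non empty open set.

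If $\sum f_i\omega_i$ is closed and anti-invariant, then each $f_i$ is a harmonic function on the flat ball which vanishes on an open set. Hence $L_2H^-(X)=\{0\}$. Suppose that $L_2H^+(X)$ is closed. By Theorem \ref{second}, $\varphi\mapsto\varphi_H$ then maps the Hilbert space of invariant $L_2$-forms onto $\mathcal H^2_2$, so its adjoint $h\mapsto h^+$ is bounded below. But the forms $h_k=\mathrm{Re}(z_1^k\,dz_1\wedge dz_2)\in\mathcal H_2^2$ are anti-invariant for $|z|\geq\frac12$, and by homogeneity $\lVert h_k^+\rVert\leq2^{-k-2}\lVert h_k\rVert$. This is a contradiction.
\end{ex}

\end{document}
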